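\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
\newcommand{\sJ}{\mathsf J}

\title{Minimax Estimation of High-Dimensional Bernoulli Autoregressive Processes without Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the $N\times N\times p$ interaction tensor of a multivariate Bernoulli autoregressive process from one trajectory of length $n$. Pandit et al.\ proved that the $\ell_1$-regularized maximum likelihood estimator has squared error $O(s\log(N^2p)/n)$ for an $s$-sparse tensor, provided that $n\gtrsim s^3\log(N^2p)$ and that the process is stationary, contracting, and has a spectral density bounded below. We prove this rate for every $n$ and without these three assumptions. We require that the total input weight of each coordinate is at most $B$ and that a matrix of interaction strengths has operator norm at most $\rho$, where $B$ and $\rho$ may be arbitrarily large constants. We then determine the minimax risk up to constants for all $n,N,p,s$, and show that the estimator attains it. Neither requirement can be dropped: for the logistic link, the logarithm of the best constant in the rate is of exact order $B+\rho^2$.
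\end{abstract}

\section{Introduction}

Spike trains, activity logs of social networks and many other multivariate signals are binary and depend on a long stretch of their own past. A standard model for them is the multivariate Bernoulli process (MBP). Each of $N$ coordinates fires with a probability determined by a weighted sum of the last $p$ states of the network. The weights form a tensor $\Theta$ with $N^2p$ entries, most of which are typically negligible, so it is natural to use the $\ell_1$-regularized maximum likelihood estimator (R-MLE). Its analysis is difficult because the process generates its own design matrix, and each observed bit occurs in up to $p$ rows of that matrix.

Pandit, Sahraee-Ardakan, Amini, Rangan and Fletcher \cite{PSA19} obtained a guarantee for general $N$ and $p$. For an $s$-sparse tensor they bound the squared error by $O(s\log(N^2p)/n)$ once $n\gtrsim G_f\,s^3\log(N^2p)$, where $G_f$ is a mixing constant that can grow polynomially in $p$. They leave open whether $s^3$ can be lowered to $s$. They also assume stationarity, a lower bound on the spectral density, and a contraction condition $g_f(\Theta)<1$. The last condition bounds the combined interaction strength of the \emph{whole} network. For large $N$ it excludes even independent coordinates that each have a self-interaction of fixed size.

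\subsection{Key contributions}

We show that mixing plays no role in the estimation rate.
\begin{itemize}
\item Theorem~\ref{th:main} gives the rate $s\log(N^2p)/n$, and its extension to approximately sparse tensors, for every sample size. It assumes no stationarity, contraction, spectral bound or decay in the lag.
\item Theorem~\ref{th:minimax} determines the minimax risk up to constants over the whole range of $(n,N,p,s)$, including the logarithmic factors. The R-MLE attains it.
\item Theorem~\ref{th:sharp} shows that our structural hypotheses are needed by every estimator, and finds how the optimal constant grows with them.
\end{itemize}
Without mixing, the Gram matrix need not concentrate around its mean. We instead bound it from below by correlating each bit of the history with its residual given all other past bits. The resulting error terms obey an Azuma-type inequality with no loss in $p$.

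\subsection{Previous work}

Our starting point is \cite{PSA19}, whose authors later extended their analysis to other discrete models \cite{PSA20}. Our quantitative comparisons refer to \cite{PSA19}. For $p=1$, Hall, Raskutti and Willett \cite{HRW19} need no stationarity. They obtain the rate $s\log^2(Nn)/n$ under a sample size condition cubic in the largest in-degree, and ask whether their bounds are rate optimal. Mark et al.\ \cite{MRW19} treat count data with one or two lags or with a fixed basis, and Kazemipour et al.\ \cite{KWB17} treat $N=1$. Ost and Reynaud-Bouret \cite{OR20} prove restricted eigenvalue bounds for stationary networks with a subcritical Kalikow-type decomposition. Learning without mixing is known for linear systems \cite{SMT18,YEF25}.

Several of our tools have precedents. Single-site conditional laws are central to learning Ising models at any temperature, from independent samples \cite{KM17,WSD19}, from one sample \cite{Cha07,DDDK21} and from Markov dynamics \cite{GM24}. Those results do not cover the MBP, whose trajectory is not a pairwise Ising model. Lemma~\ref{lem:azuma} is in the spirit of Delyon's inequalities \cite{Del09}. Using an $\ell_1$ radius to absorb the error in a restricted eigenvalue bound is a device of Loh and Wainwright \cite{LW15}. For linear regression, rates of the shape in Theorem~\ref{th:minimax} appear in \cite{RT11}, and the Lasso with the sharp logarithm is analyzed in \cite{BLT18}. The copying circuit in Section~\ref{sec:sharp} follows von Neumann's idea of restoring a signal by redundancy \cite{vN56}.

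\medskip
Section~\ref{sec:form} sets up the model and Section~\ref{sec:main} states the results. Section~\ref{sec:proof} derives the upper bounds from an inequality for the Gram matrix, which is proved in Section~\ref{sec:conc}. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:disc} lists what remains open.

\section{Problem Formulation}\label{sec:form}

We observe $x^{-p+1},\dots,x^n\in\{0,1\}^N$. Let $X^{t-1}=[x^{t-1}\cdots x^{t-p}]$. For $t\ge1$, the coordinates of $x^t$ are independent given the past, with
\begin{equation}\label{eq:model}
x_i^t\sim \mathrm{Ber}\big(f(\eta_i^t)\big),\qquad
\eta_i^t=\ip{\Theta^*_{i**},X^{t-1}}=\sum_{j=1}^N\sum_{\ell=1}^p\Theta^*_{ij\ell}\,x_j^{t-\ell}.
\end{equation}
Put $d=Np$ and $D=N^2p$. We regard $X^{t-1}$ and the slices $\Theta_{i**}$ as vectors in $\R^d$. Define
\[
\Omega_B=\Big\{\Theta:\max_i\|\Theta_{i**}\|_1\le B\Big\},\qquad
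\sigma_s(\Theta)=\min_{|S|\le s}\|\Theta_{S^c}\|_1 .
\]
With $F_y(u)=y\log f(u)+(1-y)\log(1-f(u))$ for $y\in[0,1]$, the R-MLE is
\begin{equation}\label{eq:mle}
\widehat\Theta\in\operatorname*{argmin}_{\Theta\in\Omega_B}\ \cL(\Theta)+\lambda\|\Theta\|_1,\qquad
\cL(\Theta)=-\frac1n\sum_{t=1}^n\sum_{i=1}^NF_{x_i^t}\big(\ip{\Theta_{i**},X^{t-1}}\big).
\end{equation}
This convex program separates over the slices. We measure interaction strength by
\[
\rho(\Theta)=\|A(\Theta)\|_{\op},\qquad A(\Theta)_{ij}=\sum_{\ell=1}^{p-1}|\Theta_{ij\ell}| .
\]
The last lag is omitted, so $\rho(\Theta)=0$ when $p=1$. By Schur's test, $\rho(\Theta)^2$ is at most the largest row sum of $A(\Theta)$ times its largest column sum. In particular, $\rho(\Theta)$ is bounded if each coordinate has bounded total input and output weight.

\paragraph{Notation.} The norms $\|\cdot\|_1$, $\|\cdot\|_F$, $\|\cdot\|_\infty$ and the maps $|\cdot|$, $(\cdot)_+$ act entrywise, and $\|\Theta\|_0$ counts nonzero entries. We write $\phi=\log\frac f{1-f}$, so that $F_y'=(y-f)\phi'$. The Gram matrix is $\widehat\Sigma=\frac1n\sum_{t=1}^nX^{t-1}(X^{t-1})^\top$. Constants $c,C>0$ may change from line to line.

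\section{Main Result}\label{sec:main}

We make two assumptions.
\begin{enumerate}[(A1)]
\item The samples $x^{-p+1},\dots,x^0$ either follow \eqref{eq:model} from an arbitrary unobserved earlier history (a \emph{warm start}, which includes the stationary case), or have i.i.d.\ $\mathrm{Ber}(f(0))$ entries (a \emph{cold start}, for which we put $\eta_i^t=0$ when $t\le0$).
\item $\Theta^*\in\Omega_B$. On $[-B,B]$ the function $f$ is $C^2$ with values in $[\eps,1-\eps]$, $\phi$ is $L$-Lipschitz, and $0<c_f\le-F_y''\le C_f$ for $y\in\{0,1\}$.
\end{enumerate}
The logistic link satisfies (A2) for every $B$, with $L=1$, $C_f=1/4$, $\eps=e^{-B}/2$ and $c_f=e^{-B}/4$. In general $F_1'$ takes values in $[-L,L]$ and decreases by at least $2Bc_f$ across $[-B,B]$, so
\begin{equation}\label{eq:cB}
c_fB\le L .
\end{equation}
For $\rho\ge0$ define
\[
J=2L\rho+C_f\rho^2,\qquad \kappa=\frac{\eps^2e^{-J}}{16(1+J)},\qquad \mu=\frac{c_f\kappa}4 .
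\]

\begin{theorem}\label{th:main}
Assume (A1), (A2) and $\rho(\Theta^*)\le\rho$. Let $n\ge1$, $\alpha\in(0,1)$ and $\lambda\ge2L\sqrt{\log(5d^2/\alpha)/n}$. With probability at least $1-\alpha$, every solution of \eqref{eq:mle} satisfies
\begin{equation}\label{eq:oracle}
\|\widehat\Theta-\Theta^*\|_F^2\le\frac{4s\lambda^2}{\mu^2}+\frac{4\lambda\,\sigma_s(\Theta^*)}{\mu}\qquad\text{for all }s\ge0,
\end{equation}
and the same inequality holds for each slice separately. If in addition $\log f$ and $\log(1-f)$ are concave on $\R$ and $\Theta^*\in\Omega_{B/3}$, the constraint in \eqref{eq:mle} can be dropped.
\end{theorem}

For a given start and $1\le s\le D$, let
\[
\cR=\inf_{\widetilde\Theta}\ \sup\Big\{\E\|\widetilde\Theta-\Theta^*\|_F^2:\ \Theta^*\in\Omega_B,\ \|\Theta^*\|_0\le s,\ \rho(\Theta^*)\le\rho\Big\}
\]
be the minimax risk, where the infimum is over all estimators. Put
\[
\psi=\min\left\{s\wedge N,\ \ \frac sn\log\frac{eN^2p}s,\ \ N\sqrt{\frac1n\log\Big(e+\frac{Np}{\sqrt n}\Big)}\right\}.
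\]

\begin{theorem}\label{th:minimax}
Let $\rho\ge1$. There are $c,C>0$, depending only on the constants in (A2), such that for all $n,N,p,s$,
\[
c\,\psi\le\cR\le e^{C\rho^2}\psi .
\]
The upper bound holds for every start in (A1), and the R-MLE attains it with $\lambda$ depending only on $L,n,N,p,s$. The lower bound holds for the cold start, and for the stationary start whenever $p\le n$.
\end{theorem}

\begin{theorem}\label{th:sharp}
Let $f$ be logistic and let the start be cold or stationary. There are absolute constants $c,C>0$ such that for all $B,\rho\ge C$,
\[
e^{c(B+\rho^2)}\le\sup_{n,N,p,s}\frac{\cR}{\psi}\le e^{C(B+\rho^2)} .
\]
Moreover, for $B\ge32$ and $\rho\ge C$ there are $N,p,s$ such that $\cR\ge e^{c\rho^2}s\log(eN^2p)/n$ for all sufficiently large $n$.
\end{theorem}

Thus, with no bound on $\rho(\Theta^*)$, no estimator achieves the rate $s\log(N^2p)/n$, even for exactly sparse tensors with $B=32$.

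\subsection{Remarks on the theorems}

\paragraph{Scaling with $s$.} For an $s$-sparse tensor, $n\gtrsim s\log(N^2p)/\delta$ samples give squared error $\delta$. This is the linear scaling asked for in \cite{PSA19}. The additional approximation term $\lambda\sigma_s^2/s$ of that paper also disappears. If every slice has at most $s_0$ nonzero entries, the slice bound gives $\|\widehat\Theta-\Theta^*\|_\infty\le2\lambda\sqrt{s_0}/\mu$. Thresholding then recovers the support whenever the nonzero entries exceed twice this level.

The route to linear scaling suggested in \cite{PSA19} was sub-Gaussian concentration of $u^\top\widehat\Sigma u$ at scale $\|u\|_2^2/\sqrt n$. That inequality is false. Take $N=1$, $\Theta^*=0$, $f(0)=\frac12$ and $u=p^{-1/2}\mathbf 1$. The part of $u^\top\widehat\Sigma u$ that is linear in the centered bits is $\frac1n\sum_{t,\ell}(x^{t-\ell}-\frac12)$. It is uncorrelated with the rest and has variance at least $p^2/(4(n+p))$.

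\paragraph{Scaling with $p$ and $N$.} Both enter \eqref{eq:oracle} only through $\log(Np)$. All the interaction may sit at long lags, and every coordinate may receive input of order one. Strongly coupled mean-field networks, which can be bistable, are allowed.

\paragraph{Assumptions.} Let $L_f$ be the Lipschitz constant of $f$. The condition $g_f(\Theta^*)<1$ of \cite{PSA19} implies $\sum_i\|\Theta^*_{i**}\|_1^2<2\eps/(3L_f^2)$. This sum dominates both $\max_i\|\Theta^*_{i**}\|_1^2$ and $\rho(\Theta^*)^2$, so our hypotheses on the tensor are weaker.

The link conditions in \cite{PSA19} are stated on all of $\R$. A bounded function cannot be strongly convex there, so they must be read on an interval. Since every history has positive probability, keeping the $\eta_i^t$ in a bounded interval is equivalent to bounding $\max_i\|\Theta^*_{i**}\|_1$, up to a factor of two. The upper curvature bound $C_f$ is automatic for a $C^2$ link. Finally, some condition such as (A1) is needed when $p>n$: after an all-zero start, lags beyond $n$ do not enter the likelihood.

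\section{Proof of the Main Result}\label{sec:proof}

The proof combines a tail bound for the gradient, a lower bound for the Gram matrix, and a deterministic argument.

\subsection{Choice of the regularization parameter}

Let $g=\nabla\cL(\Theta^*)$. Its entries are $g_{ia}=-\frac1n\sum_t(x_i^t-f(\eta_i^t))\phi'(\eta_i^t)X_a^{t-1}$ for $a\in[d]$. The summands are martingale differences with conditional range at most $L$. The Azuma--Hoeffding inequality gives
\begin{equation}\label{eq:grad}
\Prob(|g_{ia}|>y)\le2e^{-2ny^2/L^2},\qquad y>0 .
\end{equation}

\subsection{Restricted strong convexity}

The following proposition is the main step. It is proved in Section~\ref{sec:conc}.

\begin{proposition}\label{prop:gram}
Assume (A1), (A2) and $\rho(\Theta^*)\le\rho$. There is a random $d\times d$ matrix $Z$ such that
\[
u^\top\widehat\Sigma u\ge\kappa\|u\|_2^2+u^\top Zu\quad\text{for all }u\in\R^d,
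\]
and $\Prob(|Z_{ab}|>y)\le3e^{-ny^2}$ for all $a,b\in[d]$ and $y>0$.
\end{proposition}

Let $\tau$ be the smallest nonnegative number with $\|(|Z|-\tau)_+\|_F\le\kappa/2$. Splitting each entry of $Z$ at level $\tau$ gives
\begin{equation}\label{eq:re}
u^\top\widehat\Sigma u\ge\tfrac\kappa2\|u\|_2^2-\tau\|u\|_1^2\quad\text{for all }u\in\R^d.
\end{equation}

\begin{lemma}\label{lem:det}
Let $\nu=\max\{1,2L\tau/\lambda\}$ and $r_i=\|(|g_{i*}|-\lambda/2)_+\|_2$. Write $\theta=\Theta^*_{i**}$ and $\Delta=\widehat\Theta_{i**}-\theta$. For every $S\subseteq[d]$,
\[
\|\Delta\|_2^2\le\frac{\nu^2}{\mu^2}\big(2\lambda\sqrt{|S|}+r_i\big)^2+\frac{4\nu\lambda}\mu\|\theta_{S^c}\|_1 .
\]
\end{lemma}

\begin{proof}
Optimality of $\widehat\Theta_{i**}$ and Taylor's theorem give
\[
\tfrac{c_f}2\Delta^\top\widehat\Sigma\Delta\le|\ip{g_{i*},\Delta}|+\lambda\big(\|\theta\|_1-\|\theta+\Delta\|_1\big).
\]
We have $|\ip{g_{i*},\Delta}|\le\frac\lambda2\|\Delta\|_1+r_i\|\Delta\|_2$. In each coordinate, $|\Delta_a|+|\theta_a|-|\theta_a+\Delta_a|\le2\min\{|\Delta_a|,|\theta_a|\}$. Hence
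\[
\tfrac{c_f}2\Delta^\top\widehat\Sigma\Delta+\tfrac\lambda2\|\Delta\|_1\le\big(2\lambda\sqrt{|S|}+r_i\big)\|\Delta\|_2+2\lambda\|\theta_{S^c}\|_1=:Q .
\]
Now use $\|\Delta\|_1\le2B$ in \eqref{eq:re}, together with \eqref{eq:cB}:
\[
\mu\|\Delta\|_2^2\le\tfrac{c_f}2\Delta^\top\widehat\Sigma\Delta+L\tau\|\Delta\|_1\le\nu Q .
\]
The lemma follows because $x^2\le bx+c$ implies $x^2\le b^2+2c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:grad}, Proposition~\ref{prop:gram} and a union bound, the event that $\|g\|_\infty\le\lambda/2$ and $\|Z\|_\infty\le\lambda/(2L)$ fails with probability at most $(2D+3d^2)e^{-n\lambda^2/(4L^2)}\le\alpha$. On this event $\nu=1$ and all $r_i=0$. Lemma~\ref{lem:det} gives the slice bounds, and summing them gives \eqref{eq:oracle}.

For the last claim, let $\widehat\theta$ be a slice of an unconstrained minimizer. On the same event, convexity gives $\|\widehat\theta\|_1\le\|\theta\|_1+\frac12\|\widehat\theta-\theta\|_1$. So $\|\widehat\theta\|_1\le3\|\theta\|_1\le B$, and the minimizer also solves \eqref{eq:mle}.
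\end{proof}

\subsection{The upper bounds in Theorems~\ref{th:minimax} and~\ref{th:sharp}}

If $\lambda>L$, then $\widehat\Theta=0$ because $\|\nabla\cL(0)\|_\infty\le L$. The error is then at most $B^2(s\wedge N)$, which gives the first term of $\psi$.

For the other terms, let $0<k\le N\sqrt n$, $\zeta=\log(e+D/k)$ and $\lambda=2L\sqrt{\zeta/n}$. Integrating \eqref{eq:grad} gives $\E(|g_{ia}|-\lambda/2)_+^4\le L^4e^{-2\zeta}/n^2$. By Minkowski's inequality,
\[
\Big\|\sum_ir_i^2\Big\|_{L^2}\le DL^2e^{-\zeta}/n\le L^2k/n .
\]
Likewise $\E(|Z_{ab}|-y)_+^2\le3e^{-ny^2}/n$. Markov's inequality and $d/\sqrt n\le e^\zeta$ give $\Prob(\tau>y)\le12\kappa^{-2}e^{2\zeta-ny^2}$. Since $\nu^2=\max\{1,n\tau^2/\zeta\}$ and $\zeta\ge1$, we get $\Prob(\nu^2>2+y)\le12\kappa^{-2}e^{-y}$, and so $\|\nu^2\|_{L^2}\le C\log(1/\kappa)$.

Sum Lemma~\ref{lem:det} over $i$ and apply the Cauchy--Schwarz inequality. For every fixed set $S$ of entries,
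\[
\E\|\widehat\Theta-\Theta^*\|_F^2\le\Gamma\Big(\frac{|S|\zeta+k}n+\|\Theta^*_{S^c}\|_1\sqrt{\frac\zeta n}\Big),
\]
where $\Gamma$ is bounded by a fixed polynomial in $L$, $1/c_f$ and $1/\kappa$.

Taking $k=N\sqrt n$ and $S=\emptyset$ gives the third term of $\psi$, because $\|\Theta^*\|_1\le NB$. If $s\le N\sqrt n$, taking $k=s$ and $S=\operatorname{supp}\Theta^*$ gives the second term. If $s>N\sqrt n$, the second term is at least $Nn^{-1/2}\log(ed/\sqrt n)$ with $d>\sqrt n$, and so is at least half the third. The resulting constants are at most $e^{C\rho^2}$ in general, and at most $e^{C(B+\rho^2)}$ with $C$ absolute for the logistic link.\qed

\section{A Lower Bound on the Gram Matrix}\label{sec:conc}

We now prove Proposition~\ref{prop:gram}. Under a warm start we condition throughout on the history before time $-p+1$.

\subsection{An Azuma-type inequality}

In the next lemma the $\sigma$-fields need not be nested. Earlier summands may depend on the bit that centers the current one, provided their total dependence on it is bounded.

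\begin{lemma}\label{lem:azuma}
For $t\in[n]$ let $V_t\in\{0,1\}$ be random, let $\cG_t$ be a $\sigma$-field, and put $U_t=V_t-\E[V_t\mid\cG_t]$. Let $G_t$ be $\cG_t$-measurable with $|G_t|\le b_1$, and let $S_t=\sum_{r\le t}G_rU_r$. Suppose that $S_{t-1}=\alpha_t+\beta_tV_t$, where $\alpha_t,\beta_t$ are $\cG_t$-measurable and $|\beta_t|\le b_2$. Then
\[
\Prob(|S_n|>ny)\le2\exp\Big(-\frac{2ny^2}{b_1^2+2b_1b_2}\Big).
\]
\end{lemma}

\begin{proof}
Let $\Lambda(z)=\log\E[e^{zU_t}\mid\cG_t]$. Since $\Lambda'(0)=0$ and $0\le\Lambda''\le1/4$, we have $|\Lambda'(z)|\le|z|/4$. Therefore
\[
\log\frac{\E[e^{zS_t}\mid\cG_t]}{\E[e^{zS_{t-1}}\mid\cG_t]}=\Lambda(z\beta_t+zG_t)-\Lambda(z\beta_t)\le\frac{z^2}8(b_1^2+2b_1b_2).
\]
Taking expectations and iterating gives $\E e^{zS_n}\le\exp(nz^2(b_1^2+2b_1b_2)/8)$. Chernoff's bound finishes the proof.
\end{proof}

\subsection{Single-site conditional laws}

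A \emph{site} is a pair $v=(i,t)$, with bit $x_v=x_i^t$ and predictor $\eta_v=\eta_i^t$. Define matrices indexed by $[N]\times\mathbb Z$:
\[
\sA_{(i,t),(j,t')}=|\Theta^*_{ij,t-t'}|\,1\{1\le t-t'\le p-1\},\qquad
\sJ=L(\sA+\sA^\top)+C_f\sA^\top\sA .
\]
Let $A=A(\Theta^*)$. Young's convolution inequality gives $\|(\sA z)_{(i,\cdot)}\|_2\le\sum_jA_{ij}\|z_{(j,\cdot)}\|_2$, so $\|\sA\|_{\op}\le\rho$. For a site $v=(j,t')$ we have $\sum_t\sJ_{(i,t),v}=L(A_{ij}+A_{ji})+C_f(A^\top A)_{ij}$. Hence
\begin{equation}\label{eq:J}
\|\sJ\|_{\op}\le J,\qquad\sum_{t\in\mathbb Z}\sJ_{(i,t),v}\le J\quad\text{for all }i,v .
\end{equation}

For $t\in[n]$ let $\cW_t$ be the set of sites with times in $[t-p,t-1]$. The coordinate $a=(j,\ell)$ of $X^{t-1}$ is the bit at $v(a,t)=(j,t-\ell)$. Let $\cG_a^t$ be generated by all bits before time $t$ except this one. Put
\[
\pi_a^t=\E[X_a^{t-1}\mid\cG_a^t],\qquad U_a^t=X_a^{t-1}-\pi_a^t .
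\]
The bits before time $t$ have joint mass function $\prod_w\exp F_{x_w}(\eta_w)$. Write $v=v(a,t)$, and let $\eta_w^1,\eta_w^0$ be the values of $\eta_w$ with $x_v$ set to $1$ and $0$. The log-odds of $\pi_a^t$ are then
\begin{equation}\label{eq:h}
h_a^t=\phi(\eta_v)+\sum_{w\in\cW_t}\big[F_{x_w}(\eta_w^1)-F_{x_w}(\eta_w^0)\big].
\end{equation}
Two sites of $\cW_t$ are at most $p-1$ time steps apart, so $|\eta_w^1-\eta_w^0|\le\sA_{wv}$.

\begin{lemma}\label{lem:infl}
In any configuration, flipping the bit at $v'\in\cW_t$ changes $\pi_a^t$ by at most $\sJ_{v(a,t),v'}/4$.
\end{lemma}

\begin{proof}
Flipping $x_v$ has no effect, so let $v'\ne v$. The first term of \eqref{eq:h} changes by at most $L\sA_{vv'}$. Since $F_1-F_0=\phi$, the term $w=v'$ changes by at most $L\sA_{v'v}$. The change in any other term is a mixed second difference of $F_{x_w}$, and so is at most $C_f\sA_{wv}\sA_{wv'}$. These bounds sum to at most $\sJ_{vv'}$. The logistic function is $\frac14$-Lipschitz.
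\end{proof}

The next lemma shows that the conditional variances are bounded below on average.

\begin{lemma}\label{lem:var}
Let $\bar\sigma_a=\frac1n\sum_t\pi_a^t(1-\pi_a^t)$ and $\sigma_*=\frac\eps4e^{-J/2}$. Then $\Prob(\bar\sigma_a<\sigma_*)\le e^{-n}$.
\end{lemma}

\begin{proof}
Let $z_w=f(\eta_w)$. We have $F_{x_w}=F_{z_w}+(x_w-z_w)\phi$ and $F_{z_w}'(\eta_w)=0$. Since $\eta_w\in\{\eta_w^0,\eta_w^1\}$, it follows that $|F_{z_w}(\eta_w^1)-F_{z_w}(\eta_w^0)|\le C_f\sA_{wv}^2/2$. Also $\sum_w\sA_{wv}^2\le\rho^2$. So \eqref{eq:h} gives
\[
|h_a^t|\le\log\frac1\eps+\frac{C_f\rho^2}2+|M_t|,\qquad M_t=\sum_{w\in\cW_t}(x_w-z_w)c_{w,t}.
\]
Here $c_{w,t}=\phi(\eta_w^1)-\phi(\eta_w^0)$ depends only on bits earlier than $w$, and $|c_{w,t}|\le L\sA_{w,v(a,t)}$.

Fix signs $\varsigma\in\{\pm1\}^n$ and let $I=\{v(a,t):t\in[n]\}$. With the sites ordered by time, $\sum_t\varsigma_tM_t$ is a sum of martingale differences indexed by $w$. The difference at $w$ has conditional range at most $L(\sA\mathbf 1_I)_w$. The squares of these bounds sum to at most $L^2\rho^2n$. By Azuma--Hoeffding, $\sum_t\varsigma_tM_t>L\rho n$ has probability at most $e^{-2n}$.

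A union bound over $\varsigma$ shows that $\sum_t|M_t|\le L\rho n$ with probability at least $1-e^{-n}$. In that case $\frac1n\sum_t|h_a^t|\le\log(1/\eps)+J/2$. Now apply $\pi_a^t(1-\pi_a^t)\ge\frac14e^{-|h_a^t|}$ and Jensen's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gram}}

\paragraph{Step 1: A pathwise inequality.}
Let $\gamma=\sigma_*/(1+J)$, so that $\gamma\le1$ and $\kappa=\gamma\sigma_*=\gamma^2(1+J)\le1/64$. For $b\ne a$, let $U_{b|a}^t$ be the value of $U_b^t$ when the bit at $v(a,t)$ is set to zero. Define
\[
G_{ab}^t=2\gamma X_b^{t-1}-\gamma^2U_{b|a}^t\quad(b\ne a),\qquad G_{aa}^t=2\gamma(1-\pi_a^t).
\]
Each $G_{ab}^t$ is $\cG_a^t$-measurable and at most $3\gamma$ in absolute value. Start from
\[
\ip{u,X^{t-1}}^2\ge2\gamma\ip{u,U^t}\ip{u,X^{t-1}}-\gamma^2\ip{u,U^t}^2 .
\]
In the first product, use $U_a^tX_a^{t-1}=\pi_a^t(1-\pi_a^t)+U_a^t(1-\pi_a^t)$ on the diagonal. For the second, Lemma~\ref{lem:infl} gives $|U_b^t-U_{b|a}^t|\le\sJ_{v(a,t),v(b,t)}/4$. With $|U_a^t|\le1$ and \eqref{eq:J}, this yields
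\[
\ip{u,U^t}^2\le(1+J)\|u\|_2^2+\sum_{a\ne b}u_au_bU_a^tU_{b|a}^t .
\]
Averaging over $t$, we obtain
\[
u^\top\widehat\Sigma u\ge2\gamma\sum_a\bar\sigma_au_a^2-\kappa\|u\|_2^2+u^\top Z^0u,\qquad Z^0_{ab}=\frac1n\sum_{t=1}^nG_{ab}^tU_a^t .
\]
The inequality of the proposition therefore holds with $Z=Z^0-2\kappa\operatorname{diag}(1\{\bar\sigma_a<\sigma_*\})$.

\paragraph{Step 2: Tails of the entries.}
Fix $a,b$. We apply Lemma~\ref{lem:azuma} with $V_t=X_a^{t-1}$, $\cG_t=\cG_a^t$ and $b_1=3\gamma$. The partial sum $S_{t-1}=\sum_{r<t}G_{ab}^rU_a^r$ depends only on bits before time $t$. Given $\cG_a^t$, it is thus an affine function of the bit at $v=v(a,t)$. We bound the effect of flipping that bit.

For $r<t$, either $v\in\cW_r$, or $v$ has time at least $r$ and does not affect the $r$th summand. Also $v\ne v(a,r)$, and $v=v(b,r)$ for at most one $r$. By Lemma~\ref{lem:infl} and the second bound in \eqref{eq:J}, the absolute changes, summed over $r<t$, are at most
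\[
J/4\ \text{ for }U_a^r\text{ and for }\pi_a^r,\qquad 1\ \text{ for }X_b^{r-1},\qquad1+J/4\ \text{ for }U_{b|a}^r .
\]
So $S_{t-1}$ changes by at most $3\gamma J/4+2\gamma+\gamma^2(1+J/4)$ when $b\ne a$, and by at most $\gamma J$ when $b=a$. We may take $b_2=3\gamma(1+J)$, and then $b_1^2+2b_1b_2\le27\kappa$. Lemma~\ref{lem:azuma} gives
\[
\Prob(|Z^0_{ab}|>y/2)\le2e^{-ny^2/(54\kappa)}\le2e^{-ny^2}.
\]
The diagonal correction can exceed $y/2$ only if $y<4\kappa\le1$. By Lemma~\ref{lem:var}, it then does so with probability at most $e^{-n}\le e^{-ny^2}$.\qed

\section{Proofs of the Lower Bounds}\label{sec:lower}

We use two standard facts. First, two Bernoulli laws with log-odds $a$ and $b$ have Kullback--Leibler (KL) divergence at most $(a-b)^2/8$.

Second, we use Assouad's lemma \cite[Thm.~2.12]{Tsy09} in the following form. Let $\Theta^\omega=\Theta^0+\sum_{i\le m}\omega_i\Delta^i$ for $\omega\in\{0,1\}^m$, where the $\Delta^i$ have disjoint supports and $\|\Delta^i\|_F\ge\delta$. Suppose that changing one $\omega_i$ from $0$ to $1$ gives two laws whose divergence, in one of the two directions, is at most $1/2$. Then every estimator has risk at least $m\delta^2/16$ at some $\Theta^\omega$.

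\subsection{The lower bound in Theorem~\ref{th:minimax}}

Let $P_\Theta$ be the law of the data, so that $P_0$ is i.i.d. The chain rule for divergence gives
\begin{equation}\label{eq:kl}
\mathrm{KL}(P_\Theta\|P_0)\le\frac{L^2}8\sum_{t=-p+1}^n\sum_{i=1}^N\E_\Theta(\eta_i^t)^2 .
\end{equation}
For the stationary start we first condition on the earlier history, which by convexity can only increase the divergence. In both cases of the theorem at most $2n$ times contribute.

If $D<1600$, then $\psi\le1600/n$. Comparing $0$ with a tensor having one entry of size $c/\sqrt n$ proves the bound. Assume from now on that $D\ge1600$.

\paragraph{Step 1: A prior with balanced rows and columns.}
Fix an integer $1\le k\le s\wedge(D/1600)$ and put
\[
m=\lceil4k/N\rceil,\qquad\delta^2=c_0\min\Big\{1,\ \frac{N^2}{k^2},\ \frac{\log(eD/k)}n\Big\}.
\]
Take $c_0$ so small that $m\delta\le5\sqrt{c_0}\le\min\{B,1,2/L\}$.

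Draw $k$ positions $(i,j,\ell)$ one at a time. Each is uniform among the unused positions whose first index has been drawn fewer than $m$ times as a first index, and whose second index has been drawn fewer than $m$ times as a second index. At most $N/4$ values of either index are excluded, so at least $(3/4)^2D-k\ge D/4$ positions are always available. Give the chosen positions the values $\pm\delta$, with signs alternating within each slice $\Theta_{i**}$. Every row and column sum of $A(\Theta)$, and every $\|\Theta_{i**}\|_1$, is at most $m\delta$. So $\Theta$ belongs to the class defining $\cR$.

\paragraph{Step 2: Divergence.}
Let $Y=\sup_{i,t}\|\eta_i^t\|_{L^2}$, which is at most $B$. Decompose each bit as
\[
x_v=(x_v-f(\eta_v))+(f(\eta_v)-f(0))+f(0).
\]
The first terms are uncorrelated with variance at most $1/4$. The second have $L^2$ norm at most $LY/4$. Each slice sums to at most $\delta$ in absolute value. Hence
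\[
Y\le\tfrac12\sqrt m\,\delta+\tfrac L4m\delta\,Y+\delta,
\]
and so $Y\le3\sqrt m\,\delta$. At most $k\wedge N$ slices are nonzero, and $m(k\wedge N)\le5k$. By \eqref{eq:kl}, $\mathrm{KL}(P_\Theta\|P_0)\le I:=CL^2nk\delta^2$.

\paragraph{Step 3: Fano's argument.}
Fix a tensor $T$, and let $\mathcal U$ be the set of positions where $|T|\ge\delta/2$. If $\|\Theta-T\|_F^2\le k\delta^2/8$, then $\operatorname{supp}\Theta$ and $\mathcal U$ differ in at most $k/2$ positions. This forces $|\mathcal U|\le3k/2$, and at least $k/2$ draws must land in $\mathcal U$. The prior probability of this is at most
\[
2^k(6k/D)^{k/2}\le e^{-H},\qquad H=\tfrac k4\log(eD/k)\ge3\log2,
\]
where we used $D/k\ge1600$.

Let $\widetilde\Theta$ be any estimator. The event $\|\widetilde\Theta-\Theta\|_F^2\le k\delta^2/8$ has probability at most $e^{-H}$ if the data are drawn from $P_0$ independently of $\Theta$. By data processing, it has probability at most $(I+\log2)/H$ if they are drawn from $P_\Theta$. This is at most $1/2$ when $c_0$ is small. Therefore
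\begin{equation}\label{eq:fano}
\cR\ge c\min\{k,\ N^2/k,\ \varphi(k)\},\qquad\varphi(k)=\frac kn\log\frac{eD}k .
\end{equation}

\paragraph{Step 4: Choice of $k$.}
Let $k_*=s\wedge(N^2/\psi)$. Then $k_*\ge\max\{1,\psi\}$ and $N^2/k_*\ge\psi$. If $k_*=s$, then also $\varphi(k_*)\ge\psi$.

Otherwise, put $\zeta=\log(e+d/\sqrt n)$ and $k_0=N\sqrt{n/\zeta}$, so that $k_0\le k_*\le D$. Then $\log(eD/k_0)\ge\max\{1,\log(ed/\sqrt n)\}\ge\zeta/2$. Since $\varphi$ increases on $(0,D]$, we get $\varphi(k_*)\ge\varphi(k_0)\ge\frac N2\sqrt{\zeta/n}\ge\psi/2$.

Now apply \eqref{eq:fano} with $k=\max\{1,\lfloor k_*/1600\rfloor\}$, which lies in $[k_*/3200,k_*]$.\qed

\subsection{The lower bound in Theorem~\ref{th:sharp}}\label{sec:sharp}

It suffices to prove the bounds $e^{cB}$ and $e^{c\rho^2}$ separately. All constants in this subsection are absolute. We call the coordinates neurons, and call a neuron \emph{free} if it has no inputs.

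For $e^{cB}$, take $p=1$ and $k=\lfloor B\rfloor$ free neurons that feed one further neuron with weights $1/2$. Its predictor satisfies $\E e^{-\eta}\le0.81^k$. Since $f'(u)\le e^{-u}$, raising one weight by $\delta\le1/2$ changes the law of the data by a divergence of at most $(n+1)\delta^2\,0.81^k/2$. So $\cR\ge c\,0.81^{-k}/n$ for large $n$, whereas $\psi\le Ck\log(ek)/n$.

For $e^{c\rho^2}$, we build a network in which some sparse linear form is almost constant. Let $K=\lfloor(\rho/64)^2\rfloor$.

\paragraph{Step 1: Circuits.}
Give each neuron a depth $h(i)$, with free neurons at depth $0$. Let edges go from smaller to larger depth, with lag equal to the difference of depths. For each $t\ge1$, the vector $(x_i^{t+h(i)})_i$ is then distributed as one evaluation of a feed-forward random circuit. Under the stationary start this holds for all $t$. So we describe only the circuit.

A \emph{unit} of size $m$ with input $y$, a linear form in earlier bits, consists of $m$ positive neurons with predictor $2y$ and $m$ negative neurons with predictor $-2y$. Its \emph{output} is
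\[
\frac1m\Big(\sum_+x-\sum_-x\Big)=\tanh y+\xi .
\]
By Hoeffding's inequality, the noise satisfies $\Prob(|\xi|>z)\le2e^{-mz^2}$.

\paragraph{Step 2: Copying a bit.}
Given a bit $x$, take $K$ new free neurons with average $\bar y$, and put $W_0=2(x-\bar y)$. For $r=1,\dots,K$, let $W_r$ be the output of a unit of size $2^rK$ with input $4W_{r-1}$, and let $\xi_r$ be its noise. Outside an event of probability $Ce^{-K/32}$, we have $|\bar y-\frac12|\le\frac18$ and $|\xi_r|\le\frac14(\frac34)^r$ for all $r$.

On $[\frac12,\infty)$ the map $w\mapsto\tanh4w$ is $\frac12$-Lipschitz, exceeds $0.96$, and has a fixed point $\beta\in(0.96,1)$. Put $\varsigma=2x-1$. On the good event, induction gives $\varsigma W_r\ge\frac12$ and $|\varsigma W_r-\beta|\le(\frac34)^r$. Hence $\|W_K-\beta\varsigma\|_{L^2}\le Ce^{-K/64}$.

For a unit of size $m$ with output $Y$, copy each of its bits in this way and put $\widetilde Y=\frac1{2\beta m}(\sum_+W_K-\sum_-W_K)$. Then
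\begin{equation}\label{eq:copy}
\|\widetilde Y-Y\|_{L^2}\le Ce^{-K/64}.
\end{equation}

\paragraph{Step 3: Cancelling the noise.}
Put $M=2^KK$, $q=\lfloor K/160\rfloor$, $T=2^q$, $m=T^3$ and $b=\tanh1$. Define the following outputs.
\begin{itemize}
\item $Y_0\in\{0,\pm1\}$ comes from a unit of size $1$ with input $0$.
\item $Y_1$ comes from a unit of size $m$ with input $\widetilde Y_0$. Call its noise $\xi$.
\item $Q_0=\widetilde Y_1-b\widetilde Y_0$. For $1\le r\le q$, $Q_r$ comes from a unit of size $M$ with input $2Q_{r-1}$.
\item $Y_2$ comes from a unit of size $m$ with input $Q_q$.
\end{itemize}
Since $\tanh Y_0=bY_0$, \eqref{eq:copy} shows that both $Y_1-bY_0$ and $Q_0$ are within $Ce^{-K/64}$ of $\xi$ in $L^2$. The units $Q_r$ amplify this noise, and $Y_2$ will cancel it.

Let $\bar Q_0=\xi$ and $\bar Q_r=\tanh(2\bar Q_{r-1})$. Since $\tanh$ is $1$-Lipschitz,
\[
\|Q_q-\bar Q_q\|_{L^2}\le CT(e^{-K/64}+M^{-1/2}).
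\]
From $|\bar Q_r|\le2^r|\xi|$ and $|\tanh y-y|\le|y|^3/3$ we get $|\tanh\bar Q_q-T\xi|\le T^3|\xi|^3$. So the linear form $G=Y_1-bY_0-Y_2/T$ satisfies
\begin{equation}\label{eq:G}
\|G\|_{L^2}\le C\big(e^{-K/64}+T^2m^{-3/2}+T^{-1}m^{-1/2}\big)\le CT^{-5/2}.
\end{equation}
Its coefficient vector $u$ has $4m+2$ nonzero entries, with $\|u\|_2\ge1$ and $\|u\|_1\le6$.

\paragraph{Step 4: Norms of the network.}
Every neuron has total input weight at most $32$, the maximum being attained by the predictors $\pm16(x-\bar y)$. The edges leaving the copied bits form disjoint stars with $4K$ leaves and weights of magnitude $16$. They contribute operator norm $32\sqrt K$.

Apart from these edges, a neuron has total output weight $64$ if it belongs to some $\bar y$, and $32$ if it belongs to some $W_r$ with $r<K$. Otherwise its output weight is at most $8$, since $m\le M$. By Schur's test, the circuit has $\rho(\Theta)\le32\sqrt K+64$. It has $N_0\le e^{CK}$ neurons and depth at most $CK$.

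\paragraph{Step 5: Assouad's lemma.}
Let $p$ be one more than the depth of the circuit. Add $N_0^2$ target neurons at depth $p$, with predictors $\omega_i\delta G$ for $\omega\in\{0,1\}^{N_0^2}$, where $\delta^2=c_0T^5/n$. The tensor has at most $s=(4m+3)N_0^2$ nonzero entries, and $\log(eD)\le CK$. For large $n$ the target edges have row sums and operator norm at most $1$. So all these tensors lie in $\Omega_{32}$ and satisfy $\rho(\Theta)\le32\sqrt K+65\le\rho$.

The law of the circuit does not depend on $\omega$, and the targets are independent given its whole trajectory. Changing one $\omega_i$ therefore gives divergence at most $\frac{\delta^2}8(n\,\E G^2+36p)$. The second term covers the $p$ initial times under either start, using $|G|\le6$. By \eqref{eq:G}, this divergence is at most $1/2$ for small $c_0$ and large $n$. Assouad's lemma gives
\[
\cR\ge\frac{N_0^2\delta^2}{16}\ge c\,\frac{sT^2}n\ge\frac{cT^2}K\cdot\frac{s\log(eD)}n .
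\]
Since $T\ge2^{K/160-1}$ and $K\asymp\rho^2$, the first factor is at least $e^{c\rho^2}$ for large $\rho$. Finally, $\psi\le s\log(eD)/n$.\qed

\section{Discussion}\label{sec:disc}

Sparse MBPs can be estimated at the rate of sparse regression with independent samples, however slowly they mix. The limiting feature is a bit, or a small group of bits, that influences so many others that it can be reconstructed from them within the same window of $p$ lags. The norm $\rho(\Theta)$ controls this effect, which cannot occur when $p=1$.

Three questions are not settled here.
\begin{itemize}
\item For the stationary start, our matching lower bound requires $p\le n$. When $p\gg n$, the first $p$ samples carry information that \eqref{eq:mle} uses only as covariates, and the minimax rate may be smaller. The upper bounds still hold.
\item The networks in Section~\ref{sec:sharp} have nearly singular covariance. They do not decide whether a spectral lower bound, with no mixing condition, could replace the bound on $\rho(\Theta^*)$.
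\item The sharp logarithms in Theorem~\ref{th:minimax} use a value of $\lambda$ that depends on $s$. The choice in Theorem~\ref{th:main} needs neither $s$ nor $\rho$, but gives the factor $\log(Np)$ throughout.
\end{itemize}

\end{document}
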